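\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage[a4paper,lmargin=3cm,rmargin=3cm,tmargin=4cm,bmargin=4cm]{geometry}

\DeclareMathOperator{\lspan}{span}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\set}[1]{\left\{{#1}\right\}}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\duality}[1]{\left\langle{#1}\right\rangle}
\newcommand{\lipfree}[1]{\mathcal{F}({#1})}
\newcommand{\meas}[1]{\mathcal{M}({#1})}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\bwt}[1]{\beta\wt{#1}}
\newcommand{\ucomp}[1]{#1^{\mathcal{U}}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

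\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Smith's concentration theorem]{A short proof of Smith's concentration theorem for Lipschitz-free spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R.~J.~Smith proved that if a De Leeuw representation of an element of the Lipschitz-free space over a complete metric space $M$ is optimal and minimal, then it is concentrated on the points whose two coordinates both lie in $M$. This theorem underlies the solution of the extreme point problem for Lipschitz-free spaces. We give a short, self-contained proof, which compares one explicit cost function with its localisations to finite subsets of $M$. The same argument places the coordinates in the support of the element (with the base point added), and shows that the optimality hypothesis is redundant.
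\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background and preliminaries}

Throughout, $(M,d)$ is a complete metric space with a base point $0$, and scalars are real. As in \cite{Smith}, we suppose that $M$ has at least three points. The Lipschitz functions on $M$ that vanish at $0$ form a Banach space $\Lip_0(M)$, normed by the best Lipschitz constant $\norm{\cdot}_L$. Write $\delta(x)\in\Lip_0(M)^*$ for evaluation at $x\in M$, and put
\[
 \lipfree{S}=\overline{\lspan}\,\delta(S)\subset\Lip_0(M)^*
\]
whenever $S\subset M$ is closed and contains $0$. Taking $S=M$ gives the \emph{Lipschitz-free space} over $M$, for which \cite{Weaver} is the standard reference. The \emph{support} $\supp(m)$ of $m\in\lipfree{M}$, introduced in \cite{AP,APPP}, is the least closed set for which $m\in\lipfree{\supp(m)\cup\set{0}}$.

Aliaga, Perneck\'a and Smith showed that each element of $\lipfree{M}$ is the sum of a convex series of compactly supported elements. They deduced that the extreme points of the unit ball all have the form $(\delta(x)-\delta(y))/d(x,y)$, settling a problem that went back to the 1990s \cite[Theorems 2.1 and 3.1]{APSc}. Both results depend on the main theorem of \cite{Smith}, stated below as Theorem \ref{th:Smith}. Our purpose is to prove that theorem directly from the definitions.

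\subsection{De Leeuw representations and their coordinates}\label{subsec:DeLeeuw}

For $A\subset M$, let $\wt{A}=\set{(x,y)\in A\times A : x\neq y}$. We identify a bounded continuous function on $\wt{M}$ with its extension to the Stone-\v{C}ech compactification $\bwt{M}$. By density, non-strict inequalities between such functions need only be checked on $\wt{M}$. The Radon measures on $\bwt{M}$ form the space $\meas{\bwt{M}}=C(\bwt{M})^*$, with positive cone $\meas{\bwt{M}}^+$.

The formula
\[
 \Phi f(x,y)=\frac{f(x)-f(y)}{d(x,y)},\quad (x,y)\in\wt{M},
\]
which goes back to de Leeuw \cite{DeLeeuw}, defines a linear isometry $\Phi$ of $\Lip_0(M)$ into $C(\bwt{M})$. A measure $\mu$ \emph{represents} $m\in\lipfree{M}$ if $\Phi^*\mu=m$, in which case $\norm{\mu}\geq\norm{m}$. The representation is \emph{optimal} if $\mu\geq0$ and $\norm{\mu}=\norm{m}$.

Optimal representations always exist \cite[Proposition 3]{Aliaga}. Indeed, $\max\Phi f=\norm{f}_L$, so the functional $\Phi f\mapsto\duality{f,m}$ is dominated by the sublinear functional $k\mapsto\norm{m}\max k$. Any dominated linear extension to $C(\bwt{M})$ is positive and has mass at most $\norm{m}$.

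Let $\ucomp{M}$ be the uniform compactification of $M$ \cite{Woods}. All we need to know about it is that it is a Hausdorff compactification to which every bounded Lipschitz function extends continuously, so $\beta M$ would serve equally well. The two coordinate projections on $\wt{M}$ extend to continuous maps $\pp_1,\pp_2:\bwt{M}\to\ucomp{M}$, and we write $\pp=(\pp_1,\pp_2)$. Similarly, the metric extends to a continuous map $d:\bwt{M}\to[0,\infty]$. A closed set $S\subset M$ is complete, hence a $G_\delta$ in its closure in $\ucomp{M}$, and therefore $\pp^{-1}(S\times S)$ is Borel.

\subsection{Minimal measures and Smith's theorem}

The notions in this section are all taken from \cite[Sections 2 and 3]{Smith}. The \emph{associated map} of $g\in C(\bwt{M})$ is the function $h:M\times M\to\RR$ that equals $d\cdot g$ on $\wt{M}$ and vanishes on the diagonal. We write $g\in G$ if
\begin{equation}\label{eq:triangle}
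 h(x,y)\leq h(x,u)+h(u,y)
\end{equation}
for all distinct $x,u,y\in M$. In that case \eqref{eq:triangle} holds for \emph{all} $x,u,y\in M$. This is clear if $u\in\set{x,y}$. If $x=y\neq u$, take a third point $z$ and cancel $h(x,z)$ in
\[
 h(x,z)\leq h(x,u)+h(u,z)\leq h(x,u)+h(u,x)+h(x,z).
\]
The set $G$ is a convex cone that contains the constant function $\one$, as well as $\pm\Phi f$ for every $f\in\Lip_0(M)$.

For $\mu,\nu\in\meas{\bwt{M}}^+$, the notation $\nu\preccurlyeq\mu$ means that $\duality{g,\nu}\leq\duality{g,\mu}$ for every $g\in G$. Testing against $\pm\Phi f$ and $\one$ shows that
\begin{equation}\label{eq:order}
 \nu\preccurlyeq\mu\quad\text{implies}\quad\Phi^*\nu=\Phi^*\mu\;\text{ and }\;\norm{\nu}\leq\norm{\mu}.
\end{equation}
A positive measure $\mu$ is \emph{minimal} if every $\nu\preccurlyeq\mu$ also satisfies $\mu\preccurlyeq\nu$.

\begin{theorem}[{\cite[Theorems 5.1 and 5.2 and Corollary 5.6]{Smith}}]\label{th:Smith}
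Let $m\in\lipfree{M}$, and let $S$ be either $M$ or $\supp(m)\cup\set{0}$.
\begin{enumerate}[label={\upshape{(\roman*)}}]
 \item\label{th:Smith_1} Every optimal and minimal representation of $m$ is concentrated on $\pp^{-1}(S\times S)$.
 \item\label{th:Smith_2} Some optimal representation of $m$ is concentrated on $\pp^{-1}(S\times S)$.
\end{enumerate}
\end{theorem}

\subsection{Relationship with earlier work}

When $M$ is proper and $S=M$, the theorem follows from a result of Aliaga \cite[Proposition 7]{Aliaga}. For general $M$, the only proof known to us is that of \cite{Smith}, which discards the unwanted points of $\bwt{M}$ in three stages.
\begin{enumerate}[label={\upshape{(\alph*)}}]
 \item Points with a coordinate infinitely far from $0$ are excluded by optimality, using \cite[Corollary 2.12]{APSb}.
 \item Of the others, those with no coordinate in $M$ are excluded in \cite[Theorem 5.4]{Smith}. This uses a lower semicontinuous extension of $d$ to the Lipschitz realcompactification of $M$, a cone of semicontinuous functions, and a test for minimality formulated through a quotient of $\bwt{M}$.
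 \item Points with just one coordinate in $M$ require the theory of shared coordinates and mutually singular marginals \cite[Sections 4.4 and 4.5]{Smith}, together with Lusin's theorem and an extension theorem on the realcompactification \cite[Lemma 5.5]{Smith}.
\end{enumerate}
A further result, \cite[Theorem 4.3]{Smith}, then replaces $M$ by $\supp(m)\cup\set{0}$.

We keep two short arguments from \cite{Smith}, and prove them in full. Lemma \ref{lm:upper} is the Hahn-Banach step in \cite[Theorem 4.1]{Smith}, itself modelled on \cite[Lemma 3.21]{LMNS}, carried out for a single continuous function. Lemma \ref{lm:lower} uses the McShane-type formula from \cite[Propositions 4.2 and 5.3]{Smith}. The idea of setting two such estimates against each other is also Smith's, and appears in stage (b).

What is new is the choice of functions to which the estimates are applied. In stage (b), the test functions measure the distance to a compact set lying outside $M$. Ours measure proximity to a \emph{finite set inside} $S$. They are continuous and explicit, and they treat the two coordinates separately, so a single inequality disposes of all the unwanted points, including those with a coordinate in $M\setminus S$. None of the auxiliary theory listed in (a)--(c) is needed.

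Our argument uses minimality with respect to just one function in $G$. Part \ref{th:Smith_2} can therefore be obtained by minimising one linear functional over the optimal representations, with no need to construct minimal measures. Selecting an optimiser by means of a secondary cost is a familiar device in optimal transport; see for instance \cite{AmP}.

\subsection{Plan of the paper}

Section \ref{sec:cost} introduces a function $c\in G$ and its localisations $c_A$, and shows that they can detect when a point has coordinates in $S$. Section \ref{sec:estimates} contains the two estimates mentioned above. These are combined in Section \ref{sec:main} to give Theorem \ref{th:main}, from which Theorem \ref{th:Smith} follows at once.

\section{The cost function \texorpdfstring{$c$}{c} and its localisations}\label{sec:cost}

\subsection{Definition and basic properties}

Define $w\in C(\bwt{M})$ by
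\[
 w(x,y)=\frac{1-e^{-d(x,y)}}{d(x,y)},\quad (x,y)\in\wt{M}.
\]
The function $s\mapsto(1-e^{-s})/s$ decreases strictly from $1$ to $0$ on $(0,\infty)$. Hence $0\leq w\leq1$, and $w(\zeta)>0$ whenever $\zeta\in\bwt{M}$ and $d(\zeta)<\infty$.

For a non-empty finite set $A\subset M$, put
\[
 \varphi_A(x)=e^{-d(x,A)}\qquad\text{and}\qquad t_A(x,y)=\min\set{1,\frac{\diam A}{d(x,y)}}.
\]
These extend continuously to $[0,1]$-valued functions on $\ucomp{M}$ and $\bwt{M}$, respectively, for which we keep the same names.

\begin{definition}
The \emph{cost function} $c\in C(\bwt{M})$ and its \emph{localisation} $c_A\in C(\bwt{M})$ are
\[
 c=\one+2w\qquad\text{and}\qquad c_A=t_A+(\varphi_A\circ\pp_1)w+(\varphi_A\circ\pp_2)w.
\]
\end{definition}

\begin{lemma}\label{lm:cost}
Let $A\subset M$ be non-empty and finite. Then $0\leq c_A\leq c\leq3$, the functions $c_A$ and $c$ agree on $\wt{A}$, and both belong to $G$.
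\end{lemma}

\begin{proof}
The first two assertions are immediate. For the third, let $\varphi$ be either $\varphi_A$ or the constant $1$, and let $x,u,y\in M$. In both cases $\varphi(x)e^{-d(x,u)}\leq\varphi(u)$, so
\begin{align*}
 \varphi(x)\big(1-e^{-d(x,y)}\big) &\leq \varphi(x)\big(1-e^{-d(x,u)}e^{-d(u,y)}\big)\\
 &= \varphi(x)\big(1-e^{-d(x,u)}\big)+\varphi(x)e^{-d(x,u)}\big(1-e^{-d(u,y)}\big)\\
 &\leq \varphi(x)\big(1-e^{-d(x,u)}\big)+\varphi(u)\big(1-e^{-d(u,y)}\big).
\end{align*}
This says that $(\varphi\circ\pp_1)w\in G$, and the same inequality with $x$ and $y$ interchanged says that $(\varphi\circ\pp_2)w\in G$. In particular, $w\in G$. We also have $t_A\in G$, because its associated map is the pseudometric $\min\set{d,\diam A}$. Thus $c$ and $c_A$ are sums of elements of $G$.
\end{proof}

\subsection{Detecting coordinates in a closed set}

The next lemma is the only step of the proof that uses completeness.

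\begin{lemma}\label{lm:detect}
Let $(A_n)$ be a sequence of non-empty finite subsets of a closed set $S\subset M$. If $\zeta\in\bwt{M}$ satisfies $\inf_n(c-c_{A_n})(\zeta)=0$, then $\pp(\zeta)\in S\times S$.
\end{lemma}

\begin{proof}
All three summands in
\[
 c-c_{A_n}=(\one-t_{A_n})+(\one-\varphi_{A_n}\circ\pp_1)w+(\one-\varphi_{A_n}\circ\pp_2)w
\]
are non-negative, and the first equals $1$ wherever $d=\infty$. Hence $d(\zeta)<\infty$, and so $w(\zeta)>0$. If $\xi$ is either of the coordinates $\pp_1(\zeta)$, $\pp_2(\zeta)$, it follows that $\sup_n\varphi_{A_n}(\xi)=1$.

Take a net $(x_i)$ in $M$ that converges to $\xi$. For each $a\in M$, the limit
\[
 r(a):=\lim_i d(x_i,a)=-\log\varphi_{\set{a}}(\xi)
\]
exists in $[0,\infty]$. As $A_n$ is finite, $\varphi_{A_n}(\xi)=\max_{a\in A_n}e^{-r(a)}$, so there are points $a_j\in S$ with $r(a_j)\to0$. Since $d(a_j,a_l)\leq r(a_j)+r(a_l)$, the sequence $(a_j)$ is Cauchy and has a limit $a\in S$. Now $r(a)\leq r(a_j)+d(a_j,a)\to0$. This means that $x_i\to a$, whence $\xi=a\in S$.
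\end{proof}

\section{Two estimates for the cone \texorpdfstring{$G$}{G}}\label{sec:estimates}

\subsection{A consequence of minimality}

We isolate the part of minimality that will be used.

\begin{definition}
A measure $\mu\in\meas{\bwt{M}}^+$ is \emph{$c$-minimal} if $\duality{c,\mu}\leq\duality{c,\nu}$ whenever $\nu\in\meas{\bwt{M}}^+$ and $\nu\preccurlyeq\mu$.
\end{definition}

Because $c\in G$, every minimal measure is $c$-minimal.

\begin{lemma}[{cf.~\cite[Theorem 4.1]{Smith}}]\label{lm:upper}
Let $\mu$ be $c$-minimal and let $\ep>0$. Then some $g\in G$ satisfies $g+c\geq0$ and $\duality{g+c,\mu}<\ep$.
\end{lemma}

\begin{proof}
For $k\in C(\bwt{M})$, set
\[
 q(k)=\inf\set{\duality{g,\mu} : g\in G,\ g\geq k}.
\]
We have $\duality{k,\mu}\leq q(k)\leq\norm{k}_\infty\norm{\mu}$, so $q$ is finite, and it is sublinear because $G$ is a convex cone. The Hahn-Banach theorem provides a linear functional $\nu\leq q$ on $C(\bwt{M})$ with $\duality{-c,\nu}=q(-c)$.

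If $k\leq0$ then $\duality{k,\nu}\leq q(k)\leq0$, since $0\in G$. So $\nu$ is positive, that is, $\nu\in\meas{\bwt{M}}^+$. If $g\in G$ then $\duality{g,\nu}\leq q(g)\leq\duality{g,\mu}$, so $\nu\preccurlyeq\mu$. By $c$-minimality,
\[
 q(-c)=-\duality{c,\nu}\leq-\duality{c,\mu},
\]
and the definition of $q(-c)$ yields the required $g$.
\end{proof}

\subsection{Functions that are non-negative on a finite set}

The second estimate holds for every positive measure.

\begin{lemma}[{cf.~\cite[Propositions 4.2 and 5.3]{Smith}}]\label{lm:lower}
Let $A\subset M$ be a finite set containing $0$, and let $g\in G$ be non-negative on $\wt{A}$. Then
\[
 \duality{g,\mu}\geq-\norm{g}_\infty\norm{\Phi^*\mu-m'}
\]
for all $\mu\in\meas{\bwt{M}}^+$ and $m'\in\lipfree{A}$.
\end{lemma}

\begin{proof}
Let $h$ be the associated map of $g$, and put $f(x)=\min_{a\in A}h(x,a)$ for $x\in M$. As $h$ is non-negative on $A\times A$ and zero on the diagonal, $f$ vanishes on $A$. Taking the minimum over $a\in A$ in $h(x,a)\leq h(x,y)+h(y,a)$ gives
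\[
 f(x)-f(y)\leq h(x,y)\leq\norm{g}_\infty d(x,y),\quad x,y\in M.
\]
Hence $f\in\Lip_0(M)$, $\norm{f}_L\leq\norm{g}_\infty$ and $\Phi f\leq g$. Since $\duality{f,m'}=0$,
\[
 \duality{g,\mu}\geq\duality{\Phi f,\mu}=\duality{f,\Phi^*\mu-m'}\geq-\norm{g}_\infty\norm{\Phi^*\mu-m'}.\qedhere
\]
\end{proof}

\section{The main theorem and its consequences}\label{sec:main}

We can now prove a stronger form of Theorem \ref{th:Smith} \ref{th:Smith_1}, in which optimality is dropped and minimality is weakened. Note that a minimal measure need not be optimal \cite[Example 4.4]{Smith}.

\begin{theorem}\label{th:main}
Let $S\subset M$ be closed and contain $0$. If $\mu\in\meas{\bwt{M}}^+$ is $c$-minimal and $\Phi^*\mu\in\lipfree{S}$, then $\mu$ is concentrated on $\pp^{-1}(S\times S)$.
\end{theorem}

\begin{proof}
Let $\ep>0$, and first take $g\in G$ from Lemma \ref{lm:upper}. Then, using $\Phi^*\mu\in\lipfree{S}$, choose a finite set $A\subset S$ containing $0$, and $m'\in\lipfree{A}$, such that
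\[
 (\norm{g}_\infty+3)\norm{\Phi^*\mu-m'}<\ep.
\]
By Lemma \ref{lm:cost}, the function $g+c_A$ belongs to $G$, has norm at most $\norm{g}_\infty+3$, and agrees on $\wt{A}$ with $g+c\geq0$. Lemma \ref{lm:lower} therefore gives $\duality{g+c_A,\mu}>-\ep$, and so
\[
 \duality{c-c_A,\mu}=\duality{g+c,\mu}-\duality{g+c_A,\mu}<2\ep.
\]

As $\ep$ was arbitrary, there are non-empty finite sets $A_n\subset S$, $n\in\NN$, with $\duality{c-c_{A_n},\mu}\to0$. The non-negative Borel function $\inf_n(c-c_{A_n})$ then has integral $0$, so it vanishes $\mu$-almost everywhere. By Lemma \ref{lm:detect}, its zeros all lie in $\pp^{-1}(S\times S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Smith}]
For either choice of $S$ we have $m\in\lipfree{S}$. Minimal measures are $c$-minimal, so \ref{th:Smith_1} is a special case of Theorem \ref{th:main}.

For \ref{th:Smith_2}, consider the set
\[
 K=\big\{\mu\in\meas{\bwt{M}}^+ : \Phi^*\mu=m,\ \norm{\mu}\leq\norm{m}\big\}
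\]
of optimal representations of $m$. It is $w^*$-compact, and non-empty by Section \ref{subsec:DeLeeuw}, so $\duality{c,\cdot}$ attains its minimum over $K$ at some $\mu$. If $\nu\preccurlyeq\mu$ then $\nu\in K$ by \eqref{eq:order}, and hence $\duality{c,\mu}\leq\duality{c,\nu}$. Thus $\mu$ is $c$-minimal, and Theorem \ref{th:main} applies.
\end{proof}

To finish, we see how the cost function acts in Smith's example of an optimal representation for which the conclusion fails.

\begin{example}[{cf.~\cite[Example 1.8]{Smith}}]
Let $M=\set{0,z,x_1,x_2,\ldots}$, where $d(z,0)=1$ and all other non-zero distances equal $\frac12$. The Dirac measure $\delta_{(z,0)}$ and the measures $\mu_n=\frac12(\delta_{(z,x_n)}+\delta_{(x_n,0)})$ are optimal representations of $\delta(z)$. So is any $w^*$-cluster point $\mu$ of $(\mu_n)$, although $\mu$ gives no mass to $\pp^{-1}(M\times M)=\wt{M}$, a countable set of isolated points. Minimising the cost rules $\mu$ out, since
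\[
 \duality{c,\mu}-\duality{c,\delta_{(z,0)}}=4\big(1-e^{-1/2}\big)-2\big(1-e^{-1}\big)=2\big(1-e^{-1/2}\big)^2>0.
\]
\end{example}

\end{document}
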